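\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Hc{\mathcal H}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\Per{\operatorname{Per}}
\newcommand\tr{\operatorname{tr}}
\newcommand\wt{\widetilde}
\newcommand\ep{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}
\title[Asymptotically nonnegative Ricci curvature]
{Positive harmonic functions and fundamental groups under asymptotically
nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete $n$-manifold with $\Ric\ge -k(r)$, where $r$ is the
distance to a point, $k$ is non-increasing and $\int_0^\infty t^{n-1}k(t)\,dt<\infty$.
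Li and Tam showed in 1992 that $M$ has finitely many ends. We prove that if $M$ is
non-parabolic, then its Martin compactification is its end compactification, with
exactly one minimal harmonic function for each end. We also prove that every finite
subset of $\pi_1(M)$ lies in the normal closure of at most $C(n,k)$ elements, so that
the first Betti number is bounded over every field. No assumption on volume growth or
topology is made. The second result extends a recent bound of Pan and Ye for the real
first Betti number under $\Ric\ge0$ outside a compact set, and it goes beyond that
bound in their setting as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $(M,g)$ be a complete, connected Riemannian manifold of dimension $n\ge3$, without
boundary. We fix a point $o$ and write $r(x)=d(o,x)$. We say that $M$ satisfies the
\emph{Li--Tam condition} if there is a continuous, non-increasing function
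$k:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:LT}
\Ric\ge -k(r)\,g\qquad\text{and}\qquad\int_0^\infty t^{n-1}k(t)\,dt<\infty\,.
\end{equation}
This includes every manifold whose Ricci curvature is nonnegative outside a compact
set. Under \eqref{eq:LT}, {\sc Li and Tam}~\cite{LT2} bounded the number of ends of $M$
in terms of $n$ and $k$. Our aim is to determine all positive harmonic functions on
such a manifold, and to bound the part of its topology on which the answer depends.
(In dimension $2$, condition \eqref{eq:LT} makes the negative part of the curvature
integrable, and $M$ is parabolic and of finite type by {\sc Huber}~\cite{Hu}.)

We first fix some terminology. The manifold is \emph{non-parabolic} if it has a minimal
positive Green function $G(x,y)$. Otherwise all positive harmonic functions are
constant. In the non-parabolic case, the \emph{Martin kernel} is
$$
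K(x,y)=G(x,y)/G(o,y)\,,
$$
and the \emph{Martin boundary} consists of the limits of $K(\cdot,y)$ as $y$ leaves
every compact set. A positive harmonic function is \emph{minimal} if it takes the
value $1$ at $o$ and all its positive harmonic minorants are multiples of it.

When $\Ric\ge0$, positive harmonic functions are constant by {\sc Yau}~\cite{Ya}. When the
\emph{sectional} curvature is nonnegative outside a compact set, {\sc Li and
Tam}~\cite{LT1} showed that they are counted by the ends; {\sc Kasue}~\cite{Ka}
treated asymptotically nonnegative sectional curvature. The corresponding problem for
Ricci curvature is harder, because a distant part of one end need not be connected
at its own scale. For $\Ric\ge0$ outside a compact set, {\sc Donnelly}~\cite{Do}
proved that the bounded harmonic functions form a space of finite dimension,
{\sc Cai}~\cite{Ca} bounded the number of ends, and {\sc Liu}~\cite{Liu} proved a
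covering theorem for large balls. In \cite{LT3}, Li and Tam obtained the exact count
under a quadratic lower Ricci bound and two further hypotheses: a volume comparison
condition on each end, and finiteness of the first Betti number $b_1(M)$. For
$\Ric\ge0$ outside a compact set they needed only the second one, which also appears
in the work of {\sc Grigor'yan and Saloff-Coste}~\cite{GSC} on Harnack inequalities.

Very recently, {\sc Pan and Ye}~\cite{PY} proved that $b_1(M)\le C(n,\kappa)$ if
$\Ric\ge0$ outside a unit ball and $\Ric\ge-\kappa$ inside it. Together with
\cite{LT3}, this gives the count when $k$ has compact support. As far as we know,
neither the count nor the finiteness of $b_1(M)$ was known under \eqref{eq:LT}, and no
bound for the torsion of $H_1(M;\Z)$ was known even when $k$ has compact support.

\smallskip

The contents of the paper are as follows. In \S\ref{sect:basic}, we turn \eqref{eq:LT}
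into the existence of a bounded supersolution, and we list the results that we quote.
In \S\ref{sect:annuli}, this supersolution serves as a conformal factor. It allows us
to extend Liu's theorem to \eqref{eq:LT}: the annulus $\{R/2\le r\le 2R\}$ is
covered by a bounded number of balls of radius $\ep R$. In \S\ref{sect:forms}, we bound
the von Neumann dimension of the space of $L^2$-harmonic $1$-forms, uniformly over all
regular coverings of $M$.

\smallskip

The topological result is proved in \S\ref{sect:group}. There is a constant $C=C(n,k)$
such that \emph{every finite subset of $\pi_1(M)$ lies in the normal closure of at
most $C$ elements} (Theorem~\ref{thm:group}). Consequently, every finitely generated
subgroup of $H_1(M;\Z)$ is generated by $C$ elements, and
$$
\dim_F H_1(M;F)\le C\qquad\text{for every field }F.
$$
Closed manifolds are allowed here, and the bound does not involve their diameter. One
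cannot replace the finite subsets by the whole group: {\sc Bru\`e, Naber and
Semola}~\cite{BNS} have examples with $\Ric\ge0$ and $\pi_1(M)=\mathbb Q/\Z$. As in
\cite{PY}, there are two contributions to be estimated. For us, these are the loops in
one annulus, and the number of scales at which loops appear that neither the ball
inside nor the annulus outside accounts for. Harmonic forms on $M$ do not detect loops
of finite order. We therefore build one covering out of all these scales, and show
that each scale adds at least $1/2$ to the rank of its period map.

\smallskip

Positive harmonic functions are the subject of \S\ref{sect:harmonic}. Suppose that $M$ is
non-parabolic, with ends $e_1,\dots,e_\ell$. We show that the limits
$$
h_i(x)=\lim_{y\to e_i}K(x,y)\,,\qquad i=1,\dots,\ell,
$$
exist and are precisely the minimal harmonic functions (Theorem~\ref{thm:martin}).
Every positive harmonic function is $\sum a_ih_i$ with unique coefficients $a_i\ge0$,
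and the bounded $h_i$ are those of the non-parabolic ends.

\section{Basic facts}\label{sect:basic}

We write $B(x,\rho)$ for open balls and $\mu$ for the Riemannian measure. Let $V(x)\ge0$
be the negative part of the least eigenvalue of $\Ric$ at $x$. Until the end of
\S\ref{sect:group}, the manifold may be compact.

\begin{lem}\label{lem:gauge}
Under \eqref{eq:LT}, there are a number $a=a(n,k)$ and a smooth function $\varphi$ on
$\{r>a\}$ such that, on that set,
$$
V\le r^{-2},\qquad 1\le\varphi\le2\qquad\text{and}\qquad\Delta\varphi\le-2n\,V\varphi\,.
$$
\end{lem}

\begin{proof}
Put $k_1(t)=k(t)+(1+t)^{-n-1}$ and $I=\int_0^\infty t^{n-1}k_1(t)\,dt$. Let $h$ solve
$(n-1)h''=kh$ with $h(0)=0$ and $h'(0)=1$. Since $h$ is convex, $h(t)\le t\,h'(t)$, and
Gronwall's lemma gives
$$
t\le h(t)\le\Theta\,t\,,\qquad\text{where}\quad
\Theta=\exp\int_0^\infty s\,k(s)\,ds<\infty\,.
$$
By Laplacian comparison, $\Delta r\le(n-1)h'(r)/h(r)$ weakly. For $t\ge a$, define
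$$
U(t)=\int_a^t h(s)^{1-n}\int_s^\infty h(\tau)^{n-1}k_1(\tau)\,d\tau\,ds\,.
$$
Then $U'\ge0$ and $U''+(n-1)(h'/h)U'=-k_1$. Hence $\Delta\bigl(U(r)\bigr)\le-k_1(r)$
weakly on $\{r>a\}$. Moreover $0\le U\le\Theta^{n-1}I\,a^{2-n}$, and
$k(t)\le nI\,t^{-n}$ because $k$ is non-increasing. We choose $a$ so large that
$U\le1/(4n)$, and $k(t)\le t^{-2}$ for $t\ge a$.

Take a smooth function $q$ with $k(r)\le q\le k_1(r)$. Exhaust $\{r>a\}$ by smooth,
relatively compact open sets, and solve $\Delta u_i=-q$ on them with zero boundary
values. By the maximum principle, the $u_i$ increase and $0\le u_i\le U(r)$. Their limit
$u$ is smooth and satisfies $\Delta u=-q$. The function $\varphi=1+4nu$ lies between
$1$ and $2$, and $\Delta\varphi=-4nq\le-2nV\varphi$.
\end{proof}

We rescale the metric so that $a=1$. From now on, we use only the following
consequence of \eqref{eq:LT}, in which $\kappa=a^2k(0)$ depends only on $n$ and $k$:
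\begin{equation}\label{eq:A}
\begin{gathered}
V\le\kappa\ \text{ on }M,\qquad\text{and on }\{r>1\}:\\
V\le r^{-2},\qquad1\le\varphi\le2\,,\qquad\Delta\varphi\le-2n\,V\varphi\,.
\end{gathered}
\end{equation}
In the setting of \cite{PY}, this holds with $\varphi=1$. Unless stated otherwise, $C$ and
$c$ are positive constants that depend only on $n$ and $\kappa$.

We use the standard local consequences of a lower Ricci bound on a ball. These are the
Bishop--Gromov inequality, the Neumann--Poincar\'e inequality of {\sc Buser}~\cite{Bu},
the Harnack inequality of {\sc Cheng and Yau}~\cite{CY}, and the mean value inequality
\begin{equation}\label{eq:mean}
F(x)^2\le\frac{C}{\mu\bigl(B(x,1)\bigr)}\int_{B(x,1)}F^2\,d\mu\,,
\qquad\text{if }F\ge0\text{ and }\Delta F\ge-\kappa F\,;
\end{equation}
see \cite{Li}. We also need the following part of the generalized Margulis lemma of
{\sc Kapovitch and Wilking}~\cite[Thm.~1]{KW}.

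\begin{pro}\label{pro:KW}
There are $\ep_0=\ep_0(n)\in(0,1)$ and $C(n)$ with the following property. If
$\Ric>-(n-1)\rho^{-2}$ on $B(x,\rho)$, then the image of $\pi_1\bigl(B(x,\ep_0\rho)\bigr)$
in $\pi_1\bigl(B(x,\rho)\bigr)$ has a nilpotent subgroup of index at most $C(n)$ with at
most $n$ generators. In particular, the image is generated by $n+C(n)$ elements.
\end{pro}

Finally, let $Q$ be a countable group, acting on $\ell^2(Q)$ by left translations. A
\emph{Hilbert $Q$-module} is a closed invariant subspace of a Hilbert sum of copies of
$\ell^2(Q)$. We write $\tr_Q$ for the von Neumann trace and
$\dim_QX=\tr_Q(\operatorname{Id}_X)$, so that $\dim_Q\ell^2(Q)=1$. A bounded equivariant
map $T:X\to Y$ satisfies
\begin{equation}\label{eq:vN}
\dim_QX=\dim_Q\ker T+\dim_Q\overline{T(X)}\quad\text{and}\quad
\tr_Q(T^*T)=\tr_Q(TT^*)\,.
\end{equation}
See {\sc L\"uck}~\cite[\S1.1]{Lu}.

\section{The geometry of distant annuli}\label{sect:annuli}

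Liu's argument compares volumes along long geodesics that avoid the region of negative
curvature. Under \eqref{eq:LT} that region is unbounded, so we first make it compact by
a change of metric and measure. This device is due to {\sc Carron, Mondello and
Tewodrose}~\cite{CMT}, who used it for Kato bounds on the whole manifold. It rests on a
transformation formula of {\sc Sturm}~\cite{St}.

Choose a smooth function $f$ on $M$ with $0\le f\le(\log2)/(2n)$ and
$f=(\log\varphi)/(2n)$ on $\{r\ge2\}$. Set $\wt g=e^{2f}g$ and $\wt\mu=e^{2f}\mu$. The
distance $\wt d$ of $\wt g$ and the new measure satisfy
$$
d\le\wt d\le2d\qquad\text{and}\qquad\mu\le\wt\mu\le2\mu\,.
$$
The density of $\wt\mu$ with respect to the volume of $\wt g$ is $e^{-W}$, where
$W=(n-2)f$.

\begin{lem}\label{lem:BE}
On $\{r>2\}$, the Bakry--\'Emery tensor of dimension $2n$,
$$
\wt\Ric_{2n}=\Ric_{\wt g}+\Hess_{\wt g}W-\tfrac1n\,dW\otimes dW\,,
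$$
is nonnegative.
\end{lem}

\begin{proof}
The formulas for a conformal change read
$$
\begin{aligned}
\Ric_{\wt g}&=\Ric-(n-2)(\Hess f-df\otimes df)-\bigl(\Delta f+(n-2)|\nabla f|^2\bigr)g\,,\\
\Hess_{\wt g}f&=\Hess f-2\,df\otimes df+|\nabla f|^2g\,.
\end{aligned}
$$
Therefore
$$
\wt\Ric_{2n}=\Ric-(\Delta f)\,g-\tfrac{(n-2)(2n-2)}{n}\,df\otimes df
\ge-\bigl(V+\Delta f+2n|\nabla f|^2\bigr)g\,.
$$
By \eqref{eq:A}, we have $\Delta f+2n|\nabla f|^2=\Delta\varphi/(2n\varphi)\le-V$ on
$\{r>2\}$.
\end{proof}

Along a minimizing geodesic on which $\wt\Ric_{2n}\ge0$, the density $J(s)$ of $\wt\mu$
in polar coordinates is such that $J(s)/s^{2n-1}$ is non-increasing; see
{\sc Qian}~\cite{Qi} or {\sc Lott}~\cite{Lo}. Let $X$ be a Borel set of diameter at
most $D$ for $\wt d$, and let $y\in X$. Suppose that all $\wt g$-minimizing geodesics from
$y$ to points of $X$ stay in $\{r>2\}$. Contracting $X$ towards $y$ along them gives
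\begin{equation}\label{eq:MCP}
\wt\mu\bigl(B(y,tD)\bigr)\ge t^{2n}\,\wt\mu(X)\,,\qquad0<t<1\,.
\end{equation}
We can now follow \cite{Liu}.

\begin{pro}\label{pro:cover}
Let $0<\ep\le1/10$ and $R\ge32$. The set $\{R/2\le r\le2R\}$ is covered by at most
$C(n,\kappa,\ep)$ balls of radius $\ep R$ with centres in that set.
\end{pro}

\begin{proof}
Let $x_1,\dots,x_m$ be a maximal $\ep R$-separated subset. We have to bound $m$. The
balls $D_j=B(x_j,\ep R/2)$ are disjoint and lie in $X=\{R/4<r<3R\}$.

Write $\wt r=\wt d(o,\cdot)$. The sphere $\{\wt r=8\}$ lies in $\{r\le8\}$. By the
Bishop--Gromov inequality for $g$, it is the union of $p\le C$ closed sets $T_i$ of
diameter at most $2$ for $\wt d$. Let $X_i$ be the set of points of $X$ that can be
joined to $o$ by a $\wt g$-minimizing geodesic which meets $T_i$. These sets are closed
in $X$ and cover it. For $x,y\in X_i$,
$$
\wt d(x,y)\le\wt r(x)+\wt r(y)-14\,.
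$$
On the other hand, a path from $x$ to $y$ that meets $\{r\le2\}\subset\{\wt r\le4\}$ has
$\wt g$-length at least $\wt r(x)+\wt r(y)-8$. So \eqref{eq:MCP} applies to $X_i$, with
$D=12R$.

Given $j$, choose $i$ with $\mu(D_j\cap X_i)\ge\mu(D_j)/p$, and a point
$y\in D_j\cap X_i$. We use \eqref{eq:MCP} with $t=\ep/24$, and then the Bishop--Gromov
inequality on $B(x_j,\ep R)$, where $\Ric\ge-16R^{-2}$. This yields
$$
(\ep/24)^{2n}\mu(X_i)\le2\mu\bigl(B(x_j,\ep R)\bigr)\le C\mu(D_j)\le Cp\,\mu(D_j\cap X_i)\,.
$$
As the $D_j$ are disjoint, each $i$ is chosen at most $Cp\,(24/\ep)^{2n}$ times.
\end{proof}

Points of $\{r=2R\}$ in different components of $\{r>R\}$ are at distance at least $2R$.
Thus we recover the theorem of \cite{LT2} that $M$ has at most $C$ ends.

\section{Harmonic forms on coverings}\label{sect:forms}

Let $Q$ be a countable group. By a \emph{$Q$-covering} we mean a principal $Q$-bundle
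$P\to M$, with $Q$ acting on the left. We do not require $P$ to be connected, and we give
it the lifted metric. Let $\Hc(P)$ be the Hilbert $Q$-module of closed and coclosed
$1$-forms in $L^2(P)$. The next proof adapts the counting argument of
{\sc Li}~\cite{Li80}, in the localized form used by {\sc Li and Wang}~\cite{LW}.

\begin{pro}\label{pro:L2}
For every $Q$ and every $Q$-covering $P$, we have $\dim_Q\Hc(P)\le C$.
\end{pro}

\begin{proof}
For $\omega\in\Hc(P)$ and $x\in M$, let $F(x)$ be the $\ell^2$-norm of $|\omega|$ on the
fibre over $x$. Thus $F$ is the pointwise norm of a harmonic form on $M$ with values in a
flat Hilbert bundle. The formula of Bochner and the inequality of Kato give
$\Delta F\ge-\kappa F$. Since $P$ is complete, they also give, by the usual cut-off
argument,
\begin{equation}\label{eq:bochner}
\int_M|\nabla F|^2\le\int_P|\nabla\omega|^2\le\int_MVF^2<\infty\,.
\end{equation}

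The existence of the positive supersolution $\varphi$ implies that
$2n\int V\psi^2\le\int|\nabla\psi|^2$ for all $\psi\in W^{1,2}(M)$ that vanish on
$\{r\le2\}$. Put $D=B(o,3)$, and take $\psi=\chi F$ with $\chi=\min\{1,(r-2)^+\}$. Then
$$
\int_MVF^2\le\kappa\int_DF^2+\frac1{2n}\int_M|\nabla(\chi F)|^2
\le(\kappa+1)\int_DF^2+\frac1n\int_M|\nabla F|^2\,.
$$
Combined with \eqref{eq:bochner}, this shows that
\begin{equation}\label{eq:local}
\int_M|\nabla F|^2\le\int_P|\nabla\omega|^2\le2(\kappa+1)\int_DF^2\,.
\end{equation}
The Poincar\'e inequality on $B(o,4)$ and volume comparison now give
$\int_{B(o,4)}F^2\le C\int_DF^2$. By \eqref{eq:mean}, we conclude that
\begin{equation}\label{eq:sup}
\sup_DF^2\le C\,\|\omega\|_D^2\,,\qquad\text{where}\quad
\|\omega\|_D^2=\frac1{\mu(D)}\int_DF^2\,.
\end{equation}

If $\|\omega\|_D=0$, then $\omega$ is parallel by \eqref{eq:local}. It then vanishes,
because every component of $P$ contains points over $D$. Hence restriction to the
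preimage of $D$ is injective on $\Hc(P)$. Let $Y$ be the closure of its image, with the
norm $\|\cdot\|_D$. By \eqref{eq:vN}, $\dim_QY=\dim_Q\Hc(P)$.

For $x\in D$, evaluation on the fibre over $x$ is an equivariant map
$e_x:Y\to\ell^2(Q)^n$, and $\|e_x\|^2\le C$ by \eqref{eq:sup}. The identity of $Y$ is
the average of $e_x^*e_x$ over $D$. Therefore
$$
\dim_QY=\frac1{\mu(D)}\int_D\tr_Q(e_xe_x^*)\,d\mu(x)\le nC\,.\qedhere
$$
\end{proof}

\section{The fundamental group}\label{sect:group}

Let $\Gamma=\pi_1(M,o)$. The \emph{weight} $w(X)$ of a subset $X\subset\Gamma$ is the least
number of elements of $\Gamma$ whose normal closure contains $X$. For an open set
$U\subset M$, let $N(U)$ be the normal subgroup generated by the conjugacy classes of all
loops in $U$. The regular covering with group $\Gamma/N$ has a section over $U$ exactly
when $N(U)\subset N$. We put
$$
B_j=B(o,2^j)\,,\quad A_j=\{2^j<r<2^{j+1}\}\,,\quad N_j=N(B_j)\,,\quad L_j=N(A_j)\,.
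$$

\begin{lem}\label{lem:onescale}
There is $C_1=C_1(n,\kappa)$ such that $w(N_5)\le C_1$ and, for all $j\ge5$,
$$
w(L_j)\le C_1\qquad\text{and}\qquad w(N_{j+1})\le w(N_j)+C_1\,.
$$
\end{lem}

\begin{proof}
We start with a general observation. Let $U_1,\dots,U_p$ be connected open sets. Let $N$
be a normal subgroup that contains $N(U_i\cup U_l)$ whenever $U_i\cap U_l\ne\emptyset$.
Then
\begin{equation}\label{eq:nerve}
w\bigl(N(U_1\cup\dots\cup U_p)\bigr)\le w(N)+p^2.
\end{equation}
Indeed, choose a point in each $U_i$. For each intersecting pair, join the two points by
a path in $U_i\cup U_l$. This maps a graph with at most $p^2$ edges into $M$. Subdivide a
loop in the union into arcs, each contained in one $U_i$. One sees that, modulo $N$, the
loop is conjugate to a closed edge path. The fundamental groups of the components of the
graph have at most $p^2$ free generators altogether, which proves \eqref{eq:nerve}.

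Let $R=2^j$ and $\ep=\ep_0/12$. Cover $\{R/2\le r\le2R\}$ by at most $C$ balls
$U_i=B(x_i,\ep R)$, as in Proposition~\ref{pro:cover}. On $B(x_i,R/4)$ we have
$\Ric\ge-(R/4)^{-2}$. By Proposition~\ref{pro:KW}, the product $N$ of the groups
$N\bigl(B(x_i,3\ep R)\bigr)$ has weight at most $C$. It contains $N(U_i\cup U_l)$ for all
intersecting pairs. Since the $U_i$ cover $A_j$, \eqref{eq:nerve} bounds $w(L_j)$.

Next, add $B_{j-1}$ to the family, which then covers $B_{j+1}$. Any $U_i$ that meets
$B_{j-1}$ lies in $B_j$. So \eqref{eq:nerve} applies with $N_jN$ in place of $N$, and
gives the last inequality.

Finally, $B_5$ is covered by at most $C$ balls of radius $\ep_0(\kappa+1)^{-1/2}/3$. The
same argument bounds $w(N_5)$.
\end{proof}

The following proposition is the central step.

\begin{pro}\label{pro:scales}
Let $5\le j_0<j_1<\dots<j_m$ be integers such that
$$
N_{j_{s+1}}\not\subset N_{j_s+1}\,L_{j_{s+1}}\qquad\text{for }s=0,\dots,m-1\,.
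$$
Then $m\le C$.
\end{pro}

\begin{proof}
\emph{Step 1. The covering.} Let $Q_s=\Gamma/(N_{j_s+1}L_{j_{s+1}})$. The associated
covering of $M$ has sections over $B_{j_s+1}$ and over $A_{j_{s+1}}$. We restrict it to
$B_{j_{s+1}+1}$ and glue it, by means of the second section, to the trivial
$Q_s$-covering of $\{r>2^{j_{s+1}}\}$. These two open sets cover $M$ and intersect in
$A_{j_{s+1}}$. The result is a $Q_s$-covering $P_s$ of $M$ with three properties:
\begin{itemize}
\item it has a section $\sigma_s$ over $B_{j_s+1}$;
\item it has a section over $\{r>2^{j_{s+1}}\}$;
\item some loop at $o$ in $B_{j_{s+1}}$ has non-trivial holonomy in $P_s$.
\end{itemize}
Let $P$ be the fibre product of $P_0,\dots,P_{m-1}$. It is a $Q$-covering with
$Q=Q_0\times\dots\times Q_{m-1}$. We take
$\wt o=\bigl(\sigma_0(o),\dots,\sigma_{m-1}(o)\bigr)$ as base point.

Every $P_t$ has a section over $A_{j_s}$, by the first property if $t\ge s$ and by the
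second if $t<s$. Hence $P$ has a section $\tau_s$ over $A_{j_s}$ whose $s$-th component
is $\sigma_s$. The preimage of $A_{j_s}$ is the disjoint union of the open sheets
$q\,\tau_s(A_{j_s})$, $q\in Q$.

\smallskip

\emph{Step 2. Loops and forms.} Put $\rho_s=\frac53\,2^{j_s}$. Subdivide the loop of the
third property into arcs, each contained in $B_{j_s+1}$ or in $\{r>\rho_s\}$, and join the
subdivision points to $o$ by minimizing geodesics. The loops made from arcs of the first
kind have trivial holonomy in $P_s$. So there is a loop
$$
c_s=\alpha\,\beta\,(\alpha')^{-1}\subset B_{j_{s+1}}
$$
with non-trivial holonomy in $P_s$, where $\alpha,\alpha'$ are minimizing geodesics
starting at $o$ and $\beta$ lies in $\{r>\rho_s\}$. Let $\wt c_s$ be its lift to $P$ that
starts at $\wt o$. It ends at $a_s\wt o$ for some $a_s\in Q$.

Choose a smooth function $\chi_s$ on $M$ which is $0$ on $\{r\le\frac43\,2^{j_s}\}$ and
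$1$ on $\{r\ge\rho_s\}$. For $v\in\ell^2(Q)$, define a $1$-form $\eta_s(v)$ on $P$ as
$v(q)$ times the lift of $d\chi_s$ on the sheet $q\,\tau_s(A_{j_s})$, and as $0$
elsewhere. This form is smooth and closed, and $\eta_s$ is a bounded equivariant map into
$L^2$.

\smallskip

\emph{Step 3. Periods.} Fix a small, simply connected ball $E\subset B(o,1)$ around $o$.
Let $\zeta$ be a smooth closed $1$-form in $L^2(P)$. Continue a local primitive of
$\zeta$ along $q\,\wt c_s$. Define $\Per_s\zeta(q)$ as its mean value on the lift of $E$
at the end of this path, minus its mean value on the lift of $E$ at the start.

Cover $c_s$ by a finite chain of small balls, and apply the Poincar\'e inequality to the
primitive on their lifts. This bounds $|\Per_s\zeta(q)|$ by a multiple of the $L^2$-norm
of $\zeta$ on the $q$-translate of a fixed compact set. Consequently,
$$
\Per=(\Per_0,\dots,\Per_{m-1})
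$$
is an equivariant map into $\ell^2(Q)^m$ which is bounded for the $L^2$-norm. (The size of
the bound plays no role.)

Let $\xi\in C_c^\infty(P)$, and let $\bar\xi(q)$ be its mean value on the lift of $E$
through $q\wt o$. Then $\Per_s(d\xi)(q)=\bar\xi(qa_s)-\bar\xi(q)$. Thus $\Per(d\xi)$ lies
in the image of one fixed bounded equivariant map $\ell^2(Q)\to\ell^2(Q)^m$. Every smooth
closed form in $L^2(P)$ is the sum of an element of $\Hc(P)$ and an $L^2$-limit of such
forms $d\xi$. By \eqref{eq:vN} and Proposition~\ref{pro:L2},
\begin{equation}\label{eq:upper}
\dim_Q\overline{\operatorname{im}\Per}\le\dim_Q\Hc(P)+1\le C\,.
\end{equation}

\smallskip

\emph{Step 4. The lower bound.} Consider the operator $T$ on $\ell^2(Q)^m$ with entries
$T_{st}=\Per_s\circ\,\eta_t$. As $\eta_t(v)$ vanishes over $E$, the value $T_{st}v(q)$ is
just the integral of $\eta_t(v)$ along $q\,\wt c_s$. For $t>s$, the loop $c_s$ does not
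meet $A_{j_t}$, so that $T_{st}=0$.

For $t=s$, the arc $\beta$ contributes nothing. Each of $\alpha$ and $\alpha'$ meets
$A_{j_s}$ in one subarc, along which $\chi_s$ goes from $0$ to $1$. Let
$b\,\tau_s(A_{j_s})$ and $b'\tau_s(A_{j_s})$ be the sheets that contain the corresponding
two pieces of $\wt c_s$. Then
$$
T_{ss}v(q)=v(qb)-v(qb')\,.
$$
Recall that the $s$-th component of $\tau_s$ extends to the section $\sigma_s$ over the
whole ball $B_{j_s+1}$. Hence the $s$-th component of $b$ is trivial, while that of $b'$
is the holonomy of $c_s$ in $P_s$. In particular, $b\ne b'$.

The kernel of $T_{ss}$ consists of the functions that are invariant under right
translation by $b^{-1}b'$. Its dimension is the reciprocal of the order of this element,
which is at most $1/2$. Since $T$ is triangular,
$\dim_Q\ker T\le\sum_s\dim_Q\ker T_{ss}\le m/2$. By \eqref{eq:vN}, the closure of the image
of $T$ has dimension at least $m/2$. This image lies in that of $\Per$, and
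\eqref{eq:upper} bounds $m$.
\end{proof}

\begin{thm}\label{thm:group}
Suppose that $M$ satisfies \eqref{eq:LT}. Then every finite subset of $\pi_1(M)$ lies in
the normal closure of at most $C(n,k)$ elements.
\end{thm}

\begin{proof}
Put $j_0=5$. Given $j_s$, let $j_{s+1}$ be the least $j>j_s$ with
$N_j\not\subset N_{j_s+1}L_j$, provided that there is one. By
Proposition~\ref{pro:scales}, the sequence stops at some $j_m$ with $m\le C$. Set
$j_{m+1}=\infty$.

For $j_s<j<j_{s+1}$ we have $N_j\subset N_{j_s+1}L_j$, and Lemma~\ref{lem:onescale} gives
$w(N_j)\le w(N_{j_s})+2C_1$. For $s<m$, one more application of the lemma gives
$w(N_{j_{s+1}})\le w(N_{j_s})+3C_1$. Therefore $w(N_j)\le3C_1(m+1)$ for all $j$. Every
finite subset of $\Gamma$ lies in some $N_j$.
\end{proof}

\begin{cor}\label{cor:betti}
Under \eqref{eq:LT}, every finitely generated subgroup of $H_1(M;\Z)$ is generated by at
most $C(n,k)$ elements, and $\dim_FH_1(M;F)\le C(n,k)$ for every field $F$.
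\end{cor}

\begin{proof}
By the theorem, a finitely generated subgroup of $H_1(M;\Z)$ lies in an abelian group
with $C$ generators, so it has $C$ generators itself. Thus
$H_1(M;F)=H_1(M;\Z)\otimes F$ is a direct limit of vector spaces of dimension at most $C$.
\end{proof}

\section{Positive harmonic functions on $M$}\label{sect:harmonic}

In this section $M$ is non-compact, with ends $e_1,\dots,e_\ell$. By
Corollary~\ref{cor:betti}, we can fix $R_0\ge32$ such that $H_1(M;\R)$ is spanned by loops
in $B(o,R_0)$ and $\{r>R_0\}$ has exactly $\ell$ unbounded components. For $R\ge R_0$, let
$E_i(R)$ be the component of $\{r>R\}$ that belongs to $e_i$. Its boundary lies in
$\{r=R\}$, and $E_i(R)\setminus E_i(R')$ is bounded for $R'>R$.

The use of the first Betti number in the next lemma goes back to \cite{LT3}.

\begin{lem}\label{lem:harnack}
Let $R\ge2R_0$, and let $u$ be positive and harmonic on $E_i(R/2)$. Then
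$$
\max_{\partial E_i(R)}u\le C_2\min_{\partial E_i(R)}u\,,
$$
where $C_2$ depends only on $n$ and $\kappa$.
\end{lem}

\begin{proof}
Write $E=E_i(R)$. Take the balls of Proposition~\ref{pro:cover} with $\ep=1/10$, and let
$S$ be the union of those that meet $\partial E$. The open sets $U=E\cup S$ and
$U'=(M\setminus E)\cup S$ cover $M$ and intersect in $S$. Both are connected. For $U'$,
note that a minimizing geodesic from $o$ to a point outside $E$ avoids $E$. The
Mayer--Vietoris sequence with real coefficients contains the piece
$$
H_1(U)\oplus H_1(U')\longrightarrow H_1(M)\longrightarrow\wt H_0(S)\longrightarrow0\,.
$$
The first map is onto, because $U'\supset B(o,R_0)$. Hence $S$ is connected.

So $S$ is a connected union of at most $C$ balls of radius $R/10$. The concentric balls of
radius $R/5$ lie in $E_i(R/2)$, where $\Ric\ge-4R^{-2}$. We apply the Harnack inequality
on each ball in turn.
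\end{proof}

The following argument is that of {\sc Gilbarg and Serrin}~\cite{GS} for isolated
singularities.

\begin{pro}\label{pro:ratio}
Let $u$ and $v$ be positive harmonic functions on some $E_i(R)$. Then $u(y)/v(y)$ has a
limit in $[0,\infty]$ as $y\to e_i$.
\end{pro}

\begin{proof}
We may assume that $\lambda=\liminf_{y\to e_i}u(y)/v(y)$ is finite. For $\delta>0$, the
harmonic function $z=u-(\lambda-\delta)v$ is positive near $e_i$, and
$\liminf_{y\to e_i}z/v=\delta$.

Suppose that $z\ge2\delta v$ on $\partial E_i(\rho)$ for all large $\rho$. The maximum
principle on the bounded regions between these boundaries would then give
$z\ge2\delta v$ near $e_i$, which is false. So there are radii
$\rho_1<\rho_2<\dots$ tending to $\infty$ such that $z<2\delta v$ at some point of each
$\partial E_i(\rho_\nu)$. We may take $\rho_1$ so large that Lemma~\ref{lem:harnack} applies
to both $z$ and $v$. It yields $z\le2C_2^2\,\delta\,v$ on all of $\partial E_i(\rho_\nu)$, for
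every $\nu$. By the maximum principle, the same holds on $E_i(\rho_1)$. Thus
$\limsup_{y\to e_i}u/v\le\lambda+2C_2^2\,\delta$, and we let $\delta\to0$.
\end{proof}

We recall two facts from Martin's theory; see {\sc Ancona}~\cite{An}. Every minimal
harmonic function belongs to the Martin boundary, and every positive harmonic function is
an integral of minimal ones. Moreover, the potential $G(\cdot,o)$ has no positive harmonic
minorant.

\begin{thm}\label{thm:martin}
Suppose that $M$ satisfies \eqref{eq:LT} and is non-parabolic. Then the limits
$$
h_i=\lim_{y\to e_i}K(\cdot,y)\,,\qquad i=1,\dots,\ell,
$$
exist, are linearly independent, and are precisely the minimal harmonic functions. The
Martin compactification of $M$ is its end compactification. Every positive harmonic
function is $\sum_ia_ih_i$ with unique coefficients $a_i\ge0$.
\end{thm}

\begin{proof}
Proposition~\ref{pro:ratio}, applied to $G(x,\cdot)$ and $G(o,\cdot)$, shows that $h_i(x)$
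exists. By the local Harnack inequality, the convergence is locally uniform, and $h_i$ is
a positive harmonic function with $h_i(o)=1$. Every sequence that leaves all compact sets
has a subsequence converging to an end. Hence the Martin boundary is
$\{h_1,\dots,h_\ell\}$.

\smallskip

\emph{Claim.} There is a constant $\Lambda$, depending on $M$, such that
\begin{equation}\label{eq:small}
h_i\le\Lambda\,G(\cdot,o)\quad\text{on }E_l(R_0)\,,\qquad\text{whenever }l\ne i\,.
\end{equation}
Indeed, let $y\in E_i(2R_0)$. By the local Harnack inequality,
$K(\cdot,y)\le\Lambda\,G(\cdot,o)$ on $\partial E_l(R_0)$, with $\Lambda$ independent of $y$.
Let $G_\Omega\le G$ be the Dirichlet Green function of a smooth, relatively compact domain
$\Omega$ that contains $y$. The maximum principle on $\Omega\cap E_l(R_0)$ gives
$G_\Omega(\cdot,y)/G(o,y)\le\Lambda\,G(\cdot,o)$ on that set. Let first $\Omega$ exhaust
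$M$, and then $y\to e_i$. This proves the claim.

\smallskip

Suppose that $\sum_la_lh_l=0$ with $a_i\ne0$. By \eqref{eq:small}, $h_i$ is then bounded
by a multiple of $G(\cdot,o)$ on $E_i(R_0)$, as well as on the other ends. The rest of $M$
is bounded, so such an estimate holds on all of $M$. This is impossible, and the $h_i$ are
linearly independent.

Each $h_i$ is a nonnegative combination of those $h_l$ which are minimal. By independence,
it is one of them. The remaining statements follow.
\end{proof}

An end $e_i$ of a non-parabolic manifold is itself \emph{non-parabolic} if
$\liminf_{y\to e_i}G(y,o)=0$; see \cite{Li}. In our situation, the limit exists by
Proposition~\ref{pro:ratio}.

\begin{cor}\label{cor:bounded}
Under the assumptions of Theorem~\ref{thm:martin}, the function $h_i$ is bounded if and
only if $e_i$ is non-parabolic. For any real values prescribed at the non-parabolic ends,
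there is exactly one bounded harmonic function with these limits.
\end{cor}

\begin{proof}
Write $1=\sum_lc_lh_l$ with $c_l\ge0$. If $e_i$ is non-parabolic, then \eqref{eq:small}
shows that $h_l\to0$ at $e_i$ for all $l\ne i$. Hence $c_ih_i\to1$ at $e_i$. In
particular, $c_i>0$ and $h_i\le1/c_i$.

If $e_i$ is parabolic, then $G(\cdot,o)$ is bounded away from $0$ on $E_i(R_0)$. Were $h_i$
bounded, then by \eqref{eq:small} it would lie below a multiple of $G(\cdot,o)$ on all of
$M$, which is impossible.

A bounded harmonic function becomes positive after adding a constant. So it is a linear
combination of the bounded $h_i$, and its limits at the non-parabolic ends are the
coefficients of the functions $c_ih_i$.
\end{proof}

\begin{cor}\label{cor:liouville}
A manifold that satisfies \eqref{eq:LT} carries a non-constant positive harmonic function
if and only if it is non-parabolic and has at least two ends.
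\end{cor}

We end with two comments on the scope of the results. First, the quadratic bound
$V\le r^{-2}$ in \eqref{eq:A} was used only on balls far from $o$. All comparisons between
distant regions came from the supersolution $\varphi$. Some such global input is needed,
since every non-compact manifold has a complete metric with quadratic curvature decay;
see {\sc Lott and Shen}~\cite{LS}.

Second, Theorem~\ref{thm:group} bounds the number of \emph{normal} generators. When
$\Ric\ge0$ everywhere, finitely generated subgroups of $\pi_1(M)$ have a bounded number of
ordinary generators \cite{KW}. We have not proved that, under \eqref{eq:LT}, every finite
subset of $\pi_1(M)$ lies in a subgroup with a bounded number of generators. The proof of
Proposition~\ref{pro:scales} needs coverings that are trivial over whole annuli, and this
is why normal closures appear.

\end{document}
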